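\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\paragr}[1]{\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection. #1}\ }

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\fo{\mathfrak{o}}
\def\tM{\widetilde{M}}
\def\tpi{\widetilde{\pi}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cay{\mathbf{c}}
\def\rI{\mathrm{I}}
\def\rO{\mathrm{O}}
\def\rU{\mathrm{U}}
\def\orth{\mathrm{orth}}
\def\mf{\mathrm{mf}}
\def\ind{\mathrm{ind}}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
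\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SI}{SI}

\title{A short proof of the formal degree conjecture for symplectic and even orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Beuzart-Plessis: the Hiraga--Ichino--Ikeda formula for the Plancherel density holds for symplectic and even special orthogonal groups over non-Archimedean local fields of characteristic zero. Like the original proof, ours compares the Plancherel formula with the spectral expansion of a singular twisted orbital integral on $\GL_d$. That expansion rested on a long computation of residues. We replace the computation by Frobenius reciprocity for the centralizer of a Langlands parameter, acting on the space of invariant quadratic forms. The comparison is made with Shalika germs along a single ray and needs no descent of transfer factors.
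\end{abstract}

\section{Introduction}

\subsection{Formal degrees}

Let $F$ be a non-Archimedean local field of characteristic zero and $\psi$ a nontrivial additive character of $F$. The choice of $\psi$ gives every connected reductive group $G$ over $F$ a Haar measure. Suppose that the center of $G$ is anisotropic. The formal degree of a square-integrable representation $\sigma$ is then defined by
$$\int_G |(\sigma(g)v,v')|^2\,dg=\frac{\|v\|^2\|v'\|^2}{d(\sigma)},\qquad v,v'\in\sigma.$$
Suppose also that $G$ has a quasi-split pure inner form. The local Langlands correspondence should attach to $\sigma$ a parameter $\phi_\sigma$ and an irreducible representation $\rho_\sigma$ of the component group $S_\sigma=\pi_0(Z_{\widehat G}(\phi_\sigma))$. Hiraga, Ichino and Ikeda \cite{HII,HIIc} conjectured that
$$d(\sigma)=\frac{\dim\rho_\sigma}{|S_\sigma|}\,|\gamma(0,\sigma,\Ad,\psi)|.$$

\subsection{Plancherel densities}

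Formal degrees are the masses of the atoms of the Plancherel measure. The whole measure can be written $\mu_G(\sigma)\,d\sigma$, where $d\sigma$ is an elementary measure coming from tori of unramified characters (\S\ref{S measure}). The conjecture extends to the density $\mu_G$. The only change is that the $\gamma$-factor, which may now vanish at $s=0$, is replaced by its regularized value $\gamma^*$ (\S\ref{S gamma}).

\subsection{The main result}

For symplectic and even special orthogonal groups the correspondence is due to Arthur \cite{Art}, M\oe glin \cite{Moe} and M\oe glin--Renard \cite{MR}. In the orthogonal case it determines parameters only up to the outer automorphism, which affects neither $|S_\sigma|$ nor the adjoint $\gamma$-factor. The groups $S_\sigma$ are abelian, so the conjecture takes the following form. It was proved by Beuzart-Plessis \cite[Theorem 1.1]{BP25}.

\begin{theo}\label{main}
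Let $H$ be a symplectic group or an even special orthogonal group over $F$, not necessarily quasi-split. For almost all $\sigma\in\Temp(H)$,
$$\mu_H(\sigma)=\frac{|\gamma^*(\sigma,\Ad,\psi)|}{|S_\sigma|}.$$
\end{theo}

Unless $H$ is the split torus $\SO_2$, every square-integrable representation is an atom of $d\sigma$. The theorem therefore contains the formal degree conjecture for $H$. Our purpose is to give a simpler proof of it.

\subsection{Twisted orbital integrals and a spectral limit}

Shahidi \cite{Sha92} discovered that residues of intertwining operators can be expressed by twisted orbital integrals on $M=\GL_d(F)$. This was used in \cite[\S 8]{HII} for stable discrete series of unitary groups. Beuzart-Plessis applies the idea to the whole Plancherel decomposition of $M$ and obtains the spectral expansion of a singular twisted orbital integral $J$. He shows that a combination of translates of $J$ is the endoscopic transfer of a Dirac measure on $H$. The character identities then give the theorem up to a constant, which the Steinberg representation determines. We keep this plan, but carry out its three main steps differently.

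\medskip
\noindent\emph{The spectral limit.} The main difficulty is to find a limit of the Plancherel measure of $M$ divided by $\gamma(s,\pi,\Sym^2,\psi)$. The appendix of \cite{BP25} reduces this to \cite[Proposition 3.3.1]{BP21}, an explicit computation with distributions on $\mathbb{R}^n$. The introduction of \cite{BP21} singles out that computation as its most technical part and notes the lack of a conceptual derivation. Here is one. Near a parameter $\phi$, the Plancherel measure is a smooth multiple of the Haar measure of the compact centralizer $K$ of $\phi$. The inverse of the $\gamma$-factor is a smooth multiple of the graded character of the ring of polynomials on the space of $\phi$-invariant quadratic forms. If we invert the discriminant, this ring becomes the ring of functions on $K_\bC/K^+_\bC$, where $K^+$ is the centralizer of $\phi$ in the orthogonal group. By Frobenius reciprocity the limit is the Haar measure of $K^+$. The order of the component group appears because only the neutral component of $K^+$ is close to the identity.

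\medskip
\noindent\emph{The orbital integral.} We do not fix a central character and we take no residue. Instead we exhaust the domain of $J$ by dilates of a lattice. On the spectral side, this dilation is exactly what inverts the discriminant.

\medskip
\noindent\emph{The Dirac measure.} We compare one coefficient of two germ expansions along one ray. All we need to know about the transfer factors is that they are signs and how they transform under the center. Endoscopy for Lie algebras and the descent of transfer factors do not enter.

\medskip
The results that we quote are the Plancherel formula and its explicit form for $\GL_d$, the normalization of intertwining operators, the Knapp--Stein theorem, the germ expansion, endoscopic transfer with its character identities, and the formal degree of the Steinberg representation. Each is stated where it is used. We use no result of \cite{BP25} and none of the residue computations of \cite{BP21}.

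\subsection{Remarks on related work}

The conjecture is proved in \cite{ILM} for odd orthogonal groups and in \cite{BP21} for unitary groups. Takanashi \cite{Tak} adapts the method of \cite{BP25} to $G_2$, with a residue computation of the same kind.

The ideas behind our changes have classical sources. For the trivial parameter, Lemma \ref{lem compact} amounts to Littlewood's identity for $\prod_{i\le j}(1-x_ix_j)^{-1}$ together with the known integrals of Schur functions over $\rO(d)$; see \cite[I.5]{Mac} and \cite[\S 5.1]{RW}. Reading a Plancherel density as the graded character of an algebra is familiar in the unramified setting \cite[\S 9]{BSV}. The Weyl integration formula for compact centralizers is also used in \cite[\S 17.3]{Wh}, to evaluate a different residue of a Plancherel measure. The comparison of central values by means of germs goes back to Kottwitz \cite{Kot}.

\section{Fields, measures and local factors}

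\paragr{Field.}
Let $\fo$ be the ring of integers of $F$, $\varpi$ a uniformizer and $q$ the order of the residue field. Put $\zeta_F(s)=(1-q^{-s})^{-1}$ and $W'_F=W_F\times\SL_2(\bC)$. Let $\deg:W'_F\to\bZ$ be the unramified homomorphism that takes the value $1$ on geometric Frobenius elements. These correspond to uniformizers under class field theory.

\paragr{Haar measures.}
We identify algebraic groups with their groups of $F$-points. A connected reductive group carries the Haar measure defined by $\psi$ and by a generator of the invariant top-degree forms on its split model over $\bZ$ \cite{HIIc}. We write $\Theta_\pi$ for the character of a representation $\pi$, $\omega_\pi$ for its central character, and $\rI_L^G$ for normalized parabolic induction.

\paragr{Spectral measure.}\label{S measure}
For a Levi subgroup $L\subset G$ let
$$T_L=\big(X^*(L)\otimes i\mathbb{R}\big)\big/\tfrac{2\pi i}{\log q}X^*(L),$$
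with its Haar measure $dt$ of mass one. This torus acts on the set $\Pi_2(L)$ of square-integrable representations by unramified twists $\sigma\mapsto\sigma_t$. Let $\Temp_\ind(G)$ be the set of isomorphism classes of the representations $\rI_L^G(\sigma)$ with $\sigma\in\Pi_2(L)$. Let $W(G,\sigma)$ be the stabilizer of $\sigma$ in $\mathrm{Norm}_G(L)/L$.

The map $t\mapsto\rI_L^G(\sigma_t)$ identifies a small neighborhood of $1$ in $T_L/W(G,\sigma)$ with a neighborhood of $\rI_L^G(\sigma)$. On that neighborhood the measure $d\pi$ is the image of $|W(G,\sigma)|^{-1}dt$. A function on $\Temp_\ind(G)$ is \emph{smooth} if its pullbacks to the tori $T_L$ are smooth. When $W(G,\sigma)$ is trivial, $\rI_L^G(\sigma)$ is irreducible. This holds almost everywhere, so we may regard $d\pi$ as a measure on the tempered dual $\Temp(G)$.

\paragr{Plancherel formula.}\label{S Planch}
For $f\in C_c^\infty(G)$ the function $\pi\mapsto\Theta_\pi(f)$ is supported on finitely many components of $\Temp_\ind(G)$, and \cite{Wal03}
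$$f(1)=\int_{\Temp_\ind(G)}\Theta_\pi(f)\,\mu_G(\pi)\,d\pi .$$
This determines $\mu_G$ almost everywhere among locally bounded measurable complex functions. Indeed, the identity extends by continuity to Harish-Chandra's Schwartz space. By \emph{loc.\ cit.}, the functions $\pi\mapsto\Theta_\pi(f)$ then include every smooth function with compact support in the locus where $W(G,\sigma)$ is trivial.

\paragr{$\gamma$-factors.}\label{S gamma}
Let $\rho$ be a representation of $W'_F$ that is bounded on $W_F$. The factor
$$\gamma(s,\rho,\psi)=\epsilon(s,\rho,\psi)\frac{L(1-s,\rho^\vee)}{L(s,\rho)}$$
is regular at $s=0$, where it vanishes to order $n_\rho=\dim\rho^{W'_F}$. We put
$$\gamma^*(\rho,\psi)=\big(\zeta_F(s)^{n_\rho}\gamma(s,\rho,\psi)\big)_{s=0}.$$
If $\pi$ has parameter $\phi$ and $r$ is a representation of the $L$-group, then $\gamma(s,\pi,r,\psi)$ and $\gamma^*(\pi,r,\psi)$ denote the factors of $r\circ\phi$. The latter is bounded on each component of the tempered spectrum.

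\section{Spectral expansion of a twisted orbital integral}

\subsection{The linear group and the space of bilinear forms}

Let $d\ge1$ and $M=\GL_d(F)$, so that $\Temp_\ind(M)=\Temp(M)$. The Plancherel density of $M$ is
\begin{equation}\label{PlGL}
\mu_M(\pi)=\omega_\pi(-1)^{d-1}\gamma^*(\pi,\Ad,\psi)\quad\text{for almost all }\pi,
\end{equation}
where $\Ad$ acts on $\mathfrak{gl}_d(\bC)$. See \cite{Sha84} and \cite[Theorem 3.1]{HII}, or \cite[\S 2.13]{BP21} for this formulation.

Let $\tM$ be the set of invertible $d\times d$ matrices, viewed as bilinear forms. The group $M$ acts on it by $B\mapsto\tp{m}Bm$. As a set $\tM$ equals $M$, so $\pi(f)$ is defined for $f\in C_c^\infty(\tM)$. Put $\pi^w(m)=\pi(\tp{m}^{-1})$. If $\pi$ is tempered and self-dual, there is a unitary isomorphism $\iota_\pi:\pi\to\pi^w$, unique up to a scalar of modulus one. It defines the twisted character
$$\Theta_{\tpi}(f)=\Tr(\iota_\pi\pi(f)).$$

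\subsection{Orthogonal representations}\label{S orth}

Let $\Temp^\orth(M)$ be the set of $\pi\in\Temp(M)$ whose parameter $\phi$ preserves a nondegenerate symmetric form. For such $\pi$, let $S_\pi^+$ and $S_\pi$ be the component groups of the centralizers of $\phi$ in $\rO_d(\bC)$ and in $\SO_d(\bC)$. Let $\Temp^\mf(M)\subset\Temp^\orth(M)$ be the subset where $\phi$ is multiplicity-free. On this subset
\begin{equation}\label{mf}
\phi=\bigoplus_{i=1}^p(\rho_i\oplus\rho_i^\vee)\oplus\bigoplus_{j=1}^\ell\tau_j ,
\end{equation}
with pairwise inequivalent irreducible summands and each $\tau_j$ orthogonal. We have $|S_\pi^+|=2^\ell$.

Replacing each $\rho_i$ by $\rho_i\otimes z_i^{\deg}$, for $z\in(S^1)^p$ near $1$, gives a chart of $\Temp^\mf(M)$. Let $d^\orth\pi$ be the measure given in these charts by the Haar measure of mass one on $(S^1)^p$. We extend it by zero to $\Temp^\orth(M)$.

The next proposition takes the place of \cite[Proposition 3.1]{BP25}. It is proved in Appendix \ref{app}.

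\begin{prop}\label{limit}
Let $s_0>0$ and let $\Phi$ be a smooth function on $[0,s_0]\times\Temp(M)$, supported on finitely many components. Then
$$\lim_{k\to\infty}\lim_{s\to0^+}\int_{\Temp(M)}\Phi(s,\pi)\,\omega_\pi(\varpi)^{-2k}\frac{\gamma^*(\pi,\Ad,\psi)}{\gamma(s,\pi,\Sym^2,\psi)}\,d\pi
=\int_{\Temp^\orth(M)}\Phi(0,\pi)\frac{\gamma^*(\pi,\wedge^2,\psi)}{|S_\pi^+|}\,d^\orth\pi .$$
\end{prop}

\subsection{Forms with symmetric part of rank one}

For a column vector $x\in F^d$ and an alternating matrix $A\in\Alt_d(F)$, put $B(x,A)=A+x\,\tp{x}$. We abbreviate this to $B$ in integrals over $(x,A)$. For $f\in C_c^\infty(\tM)$, extended by zero to singular matrices, define
$$J(f)=\int_{F^d\times\Alt_d(F)}f(B)\,|\det B|^{-d/2}\,dx\,dA .$$
The integrand has compact support, because $(x,A)\mapsto B(x,A)$ is proper. For $a\in F^\times$ put $f_a(B)=f(aB)$ and $J_a(f)=J(f_a)$.

\begin{lem}\label{lem orbit}
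The set $\Sigma_a=\{A+a\,x\,\tp{x}\in\tM\mid x\neq0\}$ is a single $M$-orbit, and $J_a$ is a nonzero invariant measure on it. Both depend only on the class of $a$ in $F^\times/F^{\times2}$.
\end{lem}

\begin{proof}
The substitution $(x,A)\mapsto(\tp{m}x,\tp{m}Am)$ sends $B$ to $\tp{m}Bm$ and multiplies $dx\,dA$ by $|\det m|^d$. It therefore preserves the measure $|\det B|^{-d/2}dx\,dA$. This proves invariance, and scalar $m$ give the last assertion.

Suppose that $A+a\,x\,\tp{x}$ is invertible. If $d$ is even, then $A$ is invertible, and $\Sp(A)$ is transitive on nonzero vectors. If $d$ is odd, then $F^d=\ker(\tp{x})\oplus\ker A$, and the form is the direct sum of a symplectic form and the one-dimensional form $\langle a\rangle$. In both cases there is a single orbit.
\end{proof}

\subsection{The theorem}

\begin{theo}\label{expansion}
There are a constant $C>0$ and a choice of the operators $\iota_\pi$, for $\pi\in\Temp^\mf(M)$, with the following property. For every $f\in C_c^\infty(\tM)$, the function $\pi\mapsto\Theta_{\tpi}(f)$ is continuous on $\Temp^\mf(M)$ and
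$$J(f)=C\int_{\Temp^\orth(M)}\Theta_{\tpi}(f)\,\frac{|\gamma^*(\pi,\wedge^2,\psi)|}{|S_\pi^+|}\,d^\orth\pi .$$
\end{theo}

The proof is given in \S\ref{S proof}, after one lemma.

\subsection{An intertwining integral on $\SO_{2d+1}$}

Let $G$ be the special orthogonal group of the quadratic form $(y,z,y')\mapsto\tp{y}y'-z^2$ on $F^d\oplus F\oplus F^d$. Let $P=MN$ be its block upper triangular parabolic subgroup, where $M$ is embedded by $m\mapsto\mathrm{diag}(m,1,\tp{m}^{-1})$. The modular character of $P$ is $|\det m|^d$. Put
$$\overline n(x,A)=\begin{pmatrix}1&0&0\\ \tp{x}&1&0\\ B(x,A)&2x&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&(-1)^d&0\\1&0&0\end{pmatrix}.$$
The elements $\overline n(x,A)$ form the opposite unipotent radical, with Haar measure $dx\,dA$. Conjugation by $w$ induces $m\mapsto\tp{m}^{-1}$ on $M$. Consider the intertwining operator
$$\mathcal M(\pi):\rI_P^G(\pi)\to\rI_P^G(\pi^w),\qquad(\mathcal M(\pi)e)(g)=\int_Ne(wng)\,dn .$$
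We use three classical facts.
\begin{enumerate}[(a)]
\item If $\pi$ is tempered and $s>0$, the integral defining $\mathcal M(\pi\otimes|\det|^{s/2})$ converges absolutely when paired with any smooth vector \cite[\S IV.2]{Wal03}.

\item Put $\mathcal N(s,\pi)=\gamma(s,\pi,\Sym^2,\psi)\,\mathcal M(\pi\otimes|\det|^{s/2})$. Let $L\subset M$ be a Levi subgroup and $\sigma\in\Pi_2(L)$. In the compact models, the matrix coefficients of $\mathcal N(s,\rI_L^M(\sigma_t))$ are analytic in $(s,t)$ near $\{0\}\times T_L$. For tempered $\pi$, the operator $\mathcal N(0,\pi)$ is $c_0$ times a unitary operator, with $c_0>0$ independent of $\pi$. This is Shahidi's normalization \cite[Corollary 3.6 and \S 7]{Sha90}, applied to the rank-one factors of $\mathcal M$. His local factors agree with the Galois ones by \cite{Hen,CST}.

\item Let $\sigma\in\Pi_2(L)$. If $W(G,\sigma)$ is generated by reflections in roots whose rank-one Plancherel factors vanish at $\sigma$, then $\rI_L^G(\sigma)$ is irreducible. This is a case of the Knapp--Stein dimension theorem \cite{Sil}.
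\end{enumerate}

Let $\Lambda=\fo^d\times\Alt_d(\fo)$, and let $\Xi$ be Harish-Chandra's spherical function on $M$. For $\pi\in\Temp(M)$ and $s>0$ define, in the weak sense,
$$Z(s,\pi)=\int_\Lambda\pi(B)\,|\det B|^{(s-d)/2}\,dx\,dA,\qquad R(s,\pi)=\gamma(s,\pi,\Sym^2,\psi)\,Z(s,\pi).$$

\begin{lem}\label{lem Z}
\begin{enumerate}[(i)]
\item The integral $Z(s,\pi)$ converges absolutely. In particular, the function $\Xi(B)|\det B|^{(s-d)/2}$ is integrable over $\Lambda$ for $s>0$.
\item The matrix coefficients of $R(s,\rI_L^M(\sigma_t))$ extend analytically to a neighborhood of $\{0\}\times T_L$.
\item If $\pi\in\Temp^\mf(M)$, then $c_0^{-1}R(0,\pi)$ is a unitary isomorphism $\pi\to\pi^w$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\pi'=\pi\otimes|\det|^{s/2}$. For $v\in\pi$, let $e_v\in\rI_P^G(\pi')$ be the section that is supported on $P\,\overline n(\Lambda)$ and equals $v$ on $\overline n(\Lambda)$. Let $B_g$ denote the lower left $d\times d$ block of $g\in G$. Then $B_{mng}=\tp{m}^{-1}B_g$ and $B_{wn}=1$ for $m\in M$ and $n\in N$. Hence, for $v'\in\pi$, the function
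$$h(g)=|\det B_g|^{-d/2}\big(\pi'(\tp{B_g})e_v(g),v'\big)$$
satisfies $h(mng)=|\det m|^dh(g)$. The integral of $h$, or of $|h|$, over $P\backslash G$ can be computed on $wN$ or on the opposite radical. Normalize $dn$ so that the two agree. Since $\tp{B(x,A)}=B(x,-A)$, we obtain
$$(\mathcal M(\pi')e_v)(1)=Z(s,\pi)v,\qquad\text{that is,}\qquad R(s,\pi)v=(\mathcal N(s,\pi)e_v)(1).$$
Now (i) follows from (a), because $\Xi$ is a matrix coefficient of a tempered representation. As $\overline n(\Lambda)\subset G(\fo)$, the section $e_v$ is independent of $(s,t)$ in the compact model. So (ii) follows from (b).

For (iii), write $\pi=\rI_L^M(\sigma)$, where the factors of $\sigma$ correspond to the summands in \eqref{mf}. The Weyl group of $L$ in $G$ permutes and dualizes these factors. They are pairwise distinct, so $W(G,\sigma)$ is generated by $\ell+p$ reflections. Each of the first $\ell$ dualizes one $\tau_j$. Each of the others exchanges $\rho_i$ with $\rho_i^\vee$ and dualizes both. By \cite{Sha84,Sha90,Hen}, the corresponding Plancherel factors are multiples of
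$$|\gamma(0,\Sym^2\tau_j,\psi)|^2\quad\text{and}\quad|\gamma(0,\rho_i\otimes\rho_i^\vee,\psi)|^2,$$
and these vanish. By (c), $\rI_P^G(\pi)$ is irreducible. By (b) and Schur's lemma, $\mathcal N(0,\pi)e=c_0\,\iota\circ e$ for some unitary isomorphism $\iota:\pi\to\pi^w$. Hence $R(0,\pi)=c_0\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}\label{S proof}

Let $f\in C_c^\infty(\tM)$. For large $k$, the integrand of $J(f)$ is supported in $\varpi^{-k}\fo^d\times\varpi^{-2k}\Alt_d(\fo)$. The substitution in Lemma \ref{lem orbit}, with $m=\varpi^{-k}$, then gives
$$J(f)=\int_\Lambda f(\varpi^{-2k}B)|\det B|^{-d/2}dx\,dA=\lim_{s\to0^+}\int_\Lambda f(\varpi^{-2k}B)|\det B|^{(s-d)/2}dx\,dA .$$
The Plancherel formula for $M$ gives
$$\overline{f(\varpi^{-2k}B)}=\int_{\Temp(M)}\omega_\pi(\varpi)^{-2k}\Tr\big(\pi(f)^*\pi(B)\big)\mu_M(\pi)\,d\pi .$$
The trace vanishes outside finitely many components. By \cite{CHH}, it is bounded by a multiple of $\Xi(B)$, uniformly in $\pi$. So Lemma \ref{lem Z}(i) lets us exchange the two integrals. With \eqref{PlGL} we find, for all large $k$,
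$$\overline{J(f)}=\lim_{s\to0^+}\int_{\Temp(M)}\Phi(s,\pi)\,\omega_\pi(\varpi)^{-2k}\frac{\gamma^*(\pi,\Ad,\psi)}{\gamma(s,\pi,\Sym^2,\psi)}\,d\pi,$$
where
$$\Phi(s,\pi)=\omega_\pi(-1)^{d-1}\Tr\big(\pi(f)^*R(s,\pi)\big).$$
By Lemma \ref{lem Z}(ii), $\Phi$ is smooth up to $s=0$. We let $k\to\infty$, apply Proposition \ref{limit}, and take complex conjugates:
$$J(f)=\int_{\Temp^\orth(M)}\omega_\pi(-1)^{d-1}\Tr\big(R(0,\pi)^*\pi(f)\big)\frac{\overline{\gamma^*(\pi,\wedge^2,\psi)}}{|S_\pi^+|}\,d^\orth\pi .$$
Let $\pi\in\Temp^\mf(M)$. By Lemma \ref{lem Z}(iii), $c_0^{-1}R(0,\pi)^*$ is a unitary isomorphism $\pi^w\to\pi$. It is also one from $\pi$ to $\pi^w$, because $m\mapsto\tp{m}^{-1}$ is an involution. Define $\iota_\pi$ to be this operator times the phase of $\omega_\pi(-1)^{d-1}\overline{\gamma^*(\pi,\wedge^2,\psi)}$. That phase is continuous on $\Temp^\mf(M)$, where the order of vanishing of the $\gamma$-factor is locally constant. The theorem follows, with $C=c_0$. \qed

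\section{Endoscopic comparison with the Plancherel formula}

\subsection{The groups}

Let $H$ be the symplectic or special orthogonal group of a space of dimension $2n$. If $H$ is the split torus $\SO_2$, Theorem \ref{main} is the case $d=1$ of \eqref{PlGL}. We exclude this group from now on, so the center of $H$ is anisotropic.

If $H$ is symplectic, put $d=2n+1$, $\chi=1$, $H^*=H$ and $\theta=1$. If $H$ is orthogonal, put $d=2n$, and let $\chi$ be the quadratic character attached to the discriminant. In that case $H^*$ is a quasi-split special orthogonal group of the same dimension and discriminant, and $\theta$ is conjugation by a reflection. In both cases let $\eta=(-1)^d$, a central element of $H$ and of $H^*$.

\subsection{Transfer}\label{S transfer}

The group $H^*$ is an endoscopic group of $H$ and of $\tM$. For $B\in\tM$ put $u_B=\tp{B}^{-1}B$. Strongly regular elements $\delta\in H^*$ and $B\in\tM$ \emph{correspond} if the eigenvalues of $u_B$ are those of $-\eta\delta$, together with an extra eigenvalue $1$ when $d$ is odd.

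We write $\rI_B(f)$ for the orbital integral of $f\in C_c^\infty(\tM)$ over the quotient of $M$ by the connected centralizer of $B$. We write $\SI_\delta$ for stable orbital integrals on $H$ or $H^*$. Both include the square root of the Weyl discriminant. A function $f^*\in C_c^\infty(H^*)$ is a \emph{transfer} of $f$ if
\begin{equation}\label{transfer}
\SI_\delta(f^*)=\sum_B\Delta(\delta,B)\,\rI_B(f)
\end{equation}
for all strongly regular $\delta$, where $B$ runs over the orbits corresponding to $\delta$. The transfer factor does not include $\Delta_{IV}$. With a suitable normalization it satisfies
\begin{equation}\label{Delta}
\Delta(\delta,B)=\pm1,\qquad\Delta(\delta,aB)=\chi(a)\Delta(\delta,B)\quad(a\in F^\times)
\end{equation}
on corresponding pairs. The first property holds because the explicit formulas of \cite{Wal10} are products of quadratic characters. For the second, see \cite[I.2.7]{MW}.

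Likewise $f^*$ is a transfer of $f^H\in C_c^\infty(H)$ if the two functions have the same stable orbital integrals on matching classes, and those of $f^*$ vanish on the other classes.

\begin{theo}[Ng\^o, Waldspurger, Arthur, Kottwitz]\label{known transfer}
Every $f^H\in C_c^\infty(H)$ has a transfer $f^*$, and $f^H(\eta)=f^*(\eta)$. Every $\theta$-invariant function in $C_c^\infty(H^*)$ is a transfer of a function in $C_c^\infty(\tM)$.
\end{theo}

See \cite{Ngo,Wal08}, \cite[Corollary 2.1.2]{Art} and \cite[Proposition 2]{Kot}. The Kottwitz sign of $H$ is $1$.

\subsection{The Dirac measure at $\eta$}

We recall Shalika's germ expansion \cite[Theorem 8.1]{HC}. Let $\mathfrak g$ be the Lie algebra of a reductive group with anisotropic center, let $Y\in\mathfrak g$ be regular semisimple, and let $\varphi\in C_c^\infty(\mathfrak g)$. For all small enough $\lambda\in F^\times$, the unnormalized orbital integral satisfies
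\begin{equation}\label{germs}
O_{\lambda^2Y}(\varphi)=\sum_{\cO}|\lambda|^{-\dim\cO}\,\Gamma_\cO(Y)\,\mu_\cO(\varphi).
\end{equation}
Here $\cO$ runs over the nilpotent orbits and $\mu_\cO$ is an invariant measure on $\cO$. If $Y$ is elliptic, then $\Gamma_{\{0\}}(Y)$ is nonzero and depends only on the stable class of $Y$ \cite{Rog}, \cite[\S 3]{Kot}.

\begin{prop}\label{dirac}
There is a constant $c\in\bC$ such that, whenever $f^*$ is a transfer of $f\in C_c^\infty(\tM)$,
$$f^*(\eta)=c\sum_{a\in F^\times/F^{\times2}}\chi(a)J_a(f).$$
\end{prop}

\begin{proof}
Let $\cay(X)=(1+X)(1-X)^{-1}$ be the Cayley transform. Fix an elliptic regular element $X$ of the Lie algebra of $H^*$ with $2n$ distinct nonzero eigenvalues. We expand both sides of \eqref{transfer} at $\delta_\lambda=\eta\,\cay(\lambda^2X)$ as $\lambda\to0$.

\medskip
\noindent\emph{The left side.} The stable class of $\delta_\lambda$ consists of the elements $\eta\,\cay(\lambda^2X')$ with $X'$ stably conjugate to $X$. For small $\lambda$, the square root of the Weyl discriminant is a constant times $|\lambda|^{\dim H-n}$. Apply \eqref{germs} to $f^*(\eta\,\cay(\cdot))$, restricted to the topologically nilpotent elements. We find that $\SI_{\delta_\lambda}(f^*)$ is a polynomial in $|\lambda|$ for small $\lambda$. Its coefficient of $|\lambda|^{\dim H-n}$ is $c_1f^*(\eta)$, where $c_1\ne0$ does not depend on $f^*$.

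\medskip
\noindent\emph{The orbits on the right side.} Let $\mathsf j$ be the alternating matrix defining $\Sp_{2n}$. For $Y\in\mathfrak{sp}_{2n}$, the matrix $\mathsf jY$ is symmetric. Put
$$B_a(Y)=\begin{cases}\mathsf j(1+Y)&\text{if $d$ is even},\\ \mathsf j(1+Y)\oplus\langle a\rangle&\text{if $d$ is odd}.\end{cases}$$
Here $a$ runs over representatives of $F^\times/F^{\times2}$ if $d$ is odd, and $a=1$ if $d$ is even. For $B=B_a(Y)$, the matrix $u_B$ is $-\cay(Y)$ or $-\cay(Y)\oplus1$.

Conversely, let $B$ correspond to $\delta_\lambda$. Then $u_B$ is an isometry of $B$, and the kernel of the alternating part of $B$ is $\ker(u_B-1)$. If $d$ is even, this kernel is zero. If $d$ is odd, it is a line, which splits off orthogonally because $1$ is a simple eigenvalue. So $B$ is conjugate to some $B_a(Y')$. The splitting is canonical, so $a$ and the $\Sp_{2n}$-orbit of $Y'$ are unique.

It follows that the orbits corresponding to $\delta_\lambda$ are represented once each by the forms $B_a(\lambda^2Y)$, where $Y$ runs over the orbits in $\mathfrak{sp}_{2n}$ with the same characteristic polynomial as $X$. This finite set of pairs $(a,Y)$ does not depend on $\lambda$. The connected centralizer of $B_a(\lambda^2Y)$ is the centralizer of $Y$ in $\Sp_{2n}$.

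\medskip
\noindent\emph{Their orbital integrals.} In terms of the eigenvalues $u_i$ of $u_B$, the Weyl discriminant of $B$ is a constant times the absolute value of the product of the nonzero numbers among $1+u_i$ and $1-u_iu_j$ ($i<j$). For $B=B_a(\lambda^2Y)$, exactly $2n^2$ of these factors have order $\lambda^2$, and the others have nonzero limits. So for small $\lambda$ the square root of the discriminant is a constant times $|\lambda|^{2n^2}$.

Let $\Omega\subset\mathfrak{sp}_{2n}$ be the open and closed set of topologically nilpotent elements. For $m\in M$ define $\varphi_m\in C_c^\infty(\Omega)$ by $\varphi_m(Y')=f(\tp{m}B_a(Y')m)$. The unnormalized orbital integral of $f$ at $B_a(\lambda^2Y)$ equals
$$\int_{\Sp_{2n}\backslash M}O_{\lambda^2Y}(\varphi_m)\,dm .$$

We claim that $\varphi_m=0$ for $m$ outside a compact subset of $\Sp_{2n}\backslash M$. Suppose that $B=\tp{m}B_a(Y')m$ lies in the support of $f$, with $Y'\in\Omega$. Since $|\det(1+Y')|=1$, the number $|\det m|$ is bounded above and below. The form $\tp{m}B_a(0)m$ is the alternating part of $B$, plus $B(\mathrm{pr}\,\cdot,\mathrm{pr}\,\cdot)$ if $d$ is odd. Here $\mathrm{pr}$ is the spectral projector of $u_B$ for the eigenvalue $1$. It is bounded, because the other eigenvalues lie at distance $|2|$ from $1$. So $\tp{m}B_a(0)m$ stays in a compact subset of the closed orbit of $B_a(0)$, which proves the claim.

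The integral over $\Sp_{2n}\backslash M$ is therefore a finite sum, and we may apply \eqref{germs} to each term. For small $\lambda$,
$$\rI_{B_a(\lambda^2Y)}(f)=c_{a,Y}\sum_\cO|\lambda|^{2n^2-\dim\cO}\,\Gamma_\cO(Y)\,J_{a,\cO}(f),\qquad J_{a,\cO}(f)=\int_{\Sp_{2n}\backslash M}\mu_\cO(\varphi_m)\,dm,$$
with $c_{a,Y}$ independent of $f$ and $\lambda$. The distribution $J_{a,\cO}$ is an invariant measure on the $M$-orbit containing $B_a(\cO)$.

\medskip
\noindent\emph{Comparison.} The finitely many factors $\Delta(\delta_\lambda,B_a(\lambda^2Y))$ are signs. They are therefore all constant along some sequence of $\lambda$ tending to $0$. Along this sequence, \eqref{transfer} is an identity between two polynomials in $|\lambda|$, so their coefficients agree. The coefficient of $|\lambda|^{\dim H-n}$ expresses $f^*(\eta)$ as a fixed linear combination of the $J_{a,\cO}(f)$ with
$$\dim\cO=2n^2+n-\dim H=\begin{cases}0&\text{if $H$ is symplectic},\\2n&\text{if $H$ is orthogonal}.\end{cases}$$
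The nilpotent orbits of dimension $2n$ in $\mathfrak{sp}_{2n}$ are the minimal ones, which consist of elements of rank one. In both cases, then, the forms in $B_a(\cO)$ have symmetric part of rank one. By Lemma \ref{lem orbit} and the uniqueness of invariant measures on an orbit,
$$f^*(\eta)=\sum_{b\in F^\times/F^{\times2}}c_bJ_b(f),$$
with constants $c_b$ independent of $f$ and $f^*$. Finally, \eqref{Delta} shows that $f^*$ is also a transfer of $\chi(a)f_a$ for every $a\in F^\times$. Since $J_b(f_a)=J_{ab}(f)$, averaging over the square classes $a$ gives the proposition.
\end{proof}

\subsection{The local Langlands correspondence}

Let $\Temp_\chi^\orth(M)$ be the set of $\pi\in\Temp^\orth(M)$ with $\omega_\pi=\chi$. Through the embedding ${}^LH\subset\rO_d(\bC)$, it is the set of bounded parameters of $H$ up to $\rO_d(\bC)$-conjugacy. The correspondence thus gives finite-to-one, $\theta$-invariant maps $\sigma\mapsto\sigma^{\GL}$ from $\Temp(H)$ and $\Temp(H^*)$ to $\Temp_\chi^\orth(M)$. The map for $H^*$ is surjective. If $\sigma^{\GL}=\pi$, then
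\begin{equation}\label{adjoint}
S_\sigma=S_\pi,\qquad\gamma^*(\sigma,\Ad,\psi)=\gamma^*(\pi,\wedge^2,\psi).
\end{equation}
Let $\Theta_\pi^H$ be the sum of the characters of the $\sigma\in\Temp(H)$ with $\sigma^{\GL}=\pi$, and define $\Theta_\pi^{H^*}$ in the same way. We use the following properties \cite{Art,Moe,MR}.

\begin{theo}[Arthur, M\oe glin, M\oe glin--Renard]\label{LLC}
\begin{enumerate}[(i)]
\item Write a Levi subgroup of $H$ as $L=\GL_{n_1}\times\dots\times\GL_{n_p}\times H_0$, where $H_0$ has the same type as $H$ and is not the split $\SO_2$. Let $\sigma=\sigma_1\boxtimes\dots\boxtimes\sigma_p\boxtimes\sigma_0\in\Pi_2(L)$. Every constituent of $\rI_L^H(\sigma)$ has parameter $\bigoplus_{i=1}^p(\phi_{\sigma_i}\oplus\phi_{\sigma_i}^\vee)\oplus\phi_{\sigma_0}$. Moreover $\phi_{\sigma_0}$ is a multiplicity-free sum of irreducible orthogonal representations.
\item If $f^*$ is a transfer of $f^H$, then $\Theta_\pi^H(f^H)=\Theta_\pi^{H^*}(f^*)$.
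\item There are a constant $c_2>0$ and scalars $\xi(\pi)$ of modulus one such that, whenever $f^*$ is a transfer of $f\in C_c^\infty(\tM)$,
$$\Theta_{\tpi}(f)=c_2\,\xi(\pi)\frac{|S_\pi^+|}{2|S_\pi|}\,\Theta_\pi^{H^*}(f^*).$$
\end{enumerate}
\end{theo}

The scalars $c_2$ and $\xi(\pi)$ account for the normalizations of $\Delta$ and $\iota_\pi$. The ratio $|S_\pi^+|/2|S_\pi|$ is $1/2$ when the $\rO_d(\bC)$-class of the parameter splits into two $\SO_d(\bC)$-classes, and is $1$ otherwise. We take $\iota_\pi$ as in Theorem \ref{expansion}. Then $\xi$ is locally a quotient of continuous functions on $\Temp^\mf(M)$, so it is measurable.

\begin{lem}\label{lem measures}
Almost every $\sigma\in\Temp(H)$ satisfies $\sigma^{\GL}\in\Temp^\mf(M)$. On the set of such $\sigma$, the map $\sigma\mapsto\sigma^{\GL}$ is a local homeomorphism that locally carries $d\sigma$ to $d^\orth\pi$.
\end{lem}

\begin{proof}
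In the notation of Theorem \ref{LLC}(i), we have $T_L=(S^1)^p$, and $z\in T_L$ twists $\phi_{\sigma_i}$ by $z_i^{\deg}$. So the parameter is multiplicity-free for almost all twists. When it is multiplicity-free, $W(H,\sigma)$ is trivial and $\rI_L^H(\sigma)$ is irreducible. In the charts of \S\ref{S measure} and \S\ref{S orth}, the map is then the identity of $(S^1)^p$.
\end{proof}

\subsection{Proof of the main theorem}

Let $f^H\in C_c^\infty(H)$ and let $f^*$ be a transfer of it. The average $f_0^*$ of $f^*$ and $f^*\circ\theta$ is a transfer of some $f\in C_c^\infty(\tM)$, by Theorem \ref{known transfer}. The same theorem and Proposition \ref{dirac} give
$$f^H(\eta)=f_0^*(\eta)=c\sum_{a\in F^\times/F^{\times2}}\chi(a)J(f_a).$$
We apply Theorem \ref{expansion} to each $f_a$. Since $\Theta_{\tpi}(f_a)=\omega_\pi(a)^{-1}\Theta_{\tpi}(f)$ and $\omega_\pi$ is quadratic, the sum over $a$ keeps only the $\pi$ with $\omega_\pi=\chi$. For these $\pi$, Theorem \ref{LLC}(ii) and $\theta$-invariance give $\Theta_\pi^{H^*}(f_0^*)=\Theta_\pi^H(f^H)$. By Theorem \ref{LLC}(iii), there is therefore a constant $C'\in\bC$, independent of $f^H$, such that
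\begin{align*}
f^H(\eta)&=C'\int_{\Temp_\chi^\orth(M)}\xi(\pi)\,\Theta_\pi^H(f^H)\frac{|\gamma^*(\pi,\wedge^2,\psi)|}{|S_\pi|}\,d^\orth\pi\\
&=C'\int_{\Temp(H)}\xi(\sigma^{\GL})\,\Theta_\sigma(f^H)\frac{|\gamma^*(\sigma,\Ad,\psi)|}{|S_\sigma|}\,d\sigma .
\end{align*}
The second equality uses Lemma \ref{lem measures} and \eqref{adjoint}.

The Plancherel formula for $H$ expresses $f^H(\eta)$ as the integral of $\Theta_\sigma(f^H)\omega_\sigma(\eta)\mu_H(\sigma)$. By the uniqueness recalled in \S\ref{S Planch}, the two densities agree almost everywhere. Taking absolute values, we get
$$\mu_H(\sigma)=|C'|\,\frac{|\gamma^*(\sigma,\Ad,\psi)|}{|S_\sigma|}\quad\text{for almost all }\sigma .$$
This holds in particular at the Steinberg representation, which is an atom of $d\sigma$. Its parameter is the principal one, and its formal degree is $|\gamma(0,\sigma,\Ad,\psi)|/|S_\sigma|$ by \cite[\S 3.3]{HII} and \cite{HIIc}. Hence $|C'|=1$, and Theorem \ref{main} is proved. \qed

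\appendix
\section{The spectral limit}\label{app}

We now prove Proposition \ref{limit}. Fix $\pi\in\Temp(M)$ with parameter $\phi$. After conjugation we may assume that $\phi(W_F\times\mathrm{SU}(2))$ lies in $\rU(d)$, and that it lies in the compact group $\rO(d)$ if $\phi$ is orthogonal.

Let $K$ be the centralizer of $\phi$ in $\rU(d)$ and $K_\bC$ its complexification. Then $K=\prod_\rho\rU(m_\rho)$, where $m_\rho$ is the multiplicity of the irreducible representation $\rho$ in $\phi$. Let $T\subset K$ be a maximal torus. If $\phi$ is orthogonal, put $K^+=K\cap\rO(d)$. This group has one factor $\rO(m_\rho)$ for each orthogonal $\rho$, one compact symplectic factor in $\rU(m_\rho)$ for each symplectic $\rho$, and one factor $\rU(m_\rho)$ for each pair $\{\rho,\rho^\vee\}$ with $\rho\not\simeq\rho^\vee$. All compact groups carry the Haar measure of mass one.

\subsection{A limit on the compact centralizer}

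Let $\cE$ be the space of $\phi$-invariant vectors in $\Sym^2\bC^d$. Its dual $\cE^*$ is the space of $\phi$-invariant symmetric bilinear forms on $\bC^d$. For $g\in K$, we write $\det g$ for its determinant on $\bC^d$.

\begin{lem}\label{lem compact}
Let $h_s$, for $0\le s\le s_0$, be class functions on $K$ such that $(s,t)\mapsto h_s(t)$ is smooth on $[0,s_0]\times T$. Then
$$\lim_{k\to\infty}\lim_{s\to0^+}\int_K\frac{h_s(g)\,(\det g)^{-2k}}{\det(1-q^{-s}g\mid\cE)}\,dg=\begin{cases}\displaystyle\int_{K^+}h_0(g)\,dg&\text{if $\phi$ is orthogonal},\\0&\text{otherwise}.\end{cases}$$
\end{lem}

\begin{proof}
For an irreducible representation $\tau$ of $K$ with character $\chi_\tau$, put $\widehat h_s(\tau)=\int_Kh_s\chi_\tau$. By Weyl's character and integration formulas, these numbers are Fourier coefficients of a smooth function on $T$. They decay rapidly in the highest weight, uniformly in $s$. Hence
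\begin{equation}\label{decay}
\sum_\tau\sup_s|\widehat h_s(\tau)|\dim\tau<\infty,\qquad h_s=\sum_\tau\widehat h_s(\tau)\,\overline{\chi_\tau}.
\end{equation}
For $s>0$ we have $\det(1-q^{-s}g\mid\cE)^{-1}=\sum_{j\ge0}q^{-js}\Tr(g\mid\Sym^j\cE)$, uniformly in $g$. So the integral in the lemma equals
\begin{equation}\label{series}
\sum_\tau\widehat h_s(\tau)\sum_{j\ge0}q^{-js}m_{k,j}(\tau),
\end{equation}
where $m_{k,j}(\tau)$ is the multiplicity of $\tau$ in $\Sym^j\cE\otimes\det^{-2k}$. The sum $m_k(\tau)=\sum_jm_{k,j}(\tau)$ is its multiplicity in $\bC[\cE^*]\otimes\det^{-2k}$.

By Schur's lemma, $\cE^*$ is a direct sum of spaces of matrices: symmetric ones for orthogonal $\rho$, alternating ones for symplectic $\rho$, and rectangular ones for pairs $\{\rho,\rho^\vee\}$. The orbits of $K_\bC$ are classified by the ranks of these matrices. So there is an open orbit. If $\phi$ is orthogonal, it is exactly the set of nondegenerate forms. Let $b$ be a point of the open orbit and $K_b\subset K_\bC$ its stabilizer. Restriction embeds $\bC[\cE^*]$ in $\bC[K_\bC/K_b]$, so Frobenius reciprocity gives
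\begin{equation}\label{frob}
m_k(\tau)\le\dim\big(\tau^\vee\otimes{\det}^{-2k}\big)^{K_b}\le\dim\tau .
\end{equation}
By \eqref{decay} and \eqref{frob}, dominated convergence applies to \eqref{series}. Its limit as $s\to0^+$ is $\sum_\tau\widehat h_0(\tau)m_k(\tau)$, and we may then let $k\to\infty$ term by term.

Suppose that $\phi$ is not orthogonal. Then $b$ has a nonzero radical, which has a $\phi$-stable complement. Scaling the radical and fixing the complement defines a one-parameter subgroup of $K_b$ on which $\det$ is nontrivial. As $\tau$ has only finitely many weights for this subgroup, \eqref{frob} gives $m_k(\tau)=0$ for large $k$. The limit is zero.

Suppose that $\phi$ is orthogonal. Take for $b$ the standard form, so that $K_b$ is the complexification of $K^+$. The discriminant $D\in\bC[\cE^*]$ transforms under $K$ by $\det^2$. Hence $\bC[\cE^*]\otimes\det^{-2k}\simeq D^{-k}\bC[\cE^*]$. These modules increase with $k$, and their union is
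$$\bC[\cE^*][D^{-1}]=\bC[K_\bC/K_b].$$
So $m_k(\tau)$ tends to $\dim(\tau^\vee)^{K^+}=\int_{K^+}\overline{\chi_\tau}$. By \eqref{decay}, the limit is $\int_{K^+}h_0$.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}

\noindent\emph{Local coordinates.} For $g\in K$, let $\phi_g$ be the parameter $y\mapsto\phi(y)g^{\deg(y)}$, and let $\pi_g$ be the corresponding representation of $M$. Then
$$\omega_{\pi_g}(\varpi)=\omega_\pi(\varpi)\det g.$$
Write $\pi=\rI_L^M(\sigma)$ with $\sigma\in\Pi_2(L)$. We may identify $T$ with $T_L$ so that $\pi_t=\rI_L^M(\sigma_t)$, and then the Weyl group of $K$ is $W(M,\sigma)$.

Let $\cV\subset K$ be the set of elements whose eigenvalues lie within a fixed small distance of $1$. The map $g\mapsto\pi_g$ identifies the set of conjugacy classes in $\cV$ with a neighborhood of $\pi$. By a partition of unity, we may assume that $\Phi(s,\cdot)$ is supported in a fixed compact subset of this neighborhood.

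Let $r$ be one of $\Ad$, $\Sym^2$, $\wedge^2$, and let $r^\phi$ be the space of $\phi$-invariant vectors in $r$. On $r^\phi$, the representation $r\circ\phi_g$ is unramified and Frobenius acts by $g$. The $\phi$-stable complement of $r^\phi$ is $K$-stable, and its $L$-factor has no pole at $(s,g)=(0,1)$. Therefore
\begin{equation}\label{beta}
\gamma(s,\pi_g,r,\psi)=\det(1-q^{-s}g\mid r^\phi)\,\beta_r(s,g),
\end{equation}
where $\beta_r(s,\cdot)$ is a class function and $\beta_r(s,t)$ is smooth and nonzero for small $s$ and $t\in T\cap\cV$.

\medskip
\noindent\emph{The left side.} The space $\Ad^\phi$ is the complexification of the Lie algebra $\mathfrak k$ of $K$. So for regular $t\in T\cap\cV$,
$$\gamma^*(\pi_t,\Ad,\psi)=\det(1-\Ad t\mid\mathfrak k/\mathfrak t)\,\beta_{\Ad}(0,t).$$
By the definition of $d\pi$ and Weyl's integration formula, the integral on the left of Proposition \ref{limit} equals
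$$\omega_\pi(\varpi)^{-2k}\int_K\frac{h_s(g)\,(\det g)^{-2k}}{\det(1-q^{-s}g\mid\cE)}\,dg .$$
Here $h_s$ vanishes outside $\cV$, and on $\cV$ it is given by
$$h_s(g)=\Phi(s,\pi_g)\,\frac{\beta_{\Ad}(0,g)}{\beta_{\Sym^2}(s,g)} .$$
We apply Lemma \ref{lem compact}. If $\phi$ is not orthogonal, the double limit is zero, since $|\omega_\pi(\varpi)|=1$.

If $\phi$ is orthogonal, then $\omega_\pi^2=1$ and the double limit is $\int_{K^+}h_0$. On $\rO_d(\bC)$ we have $\Ad\simeq\Sym^2\oplus\wedge^2$. Hence $\beta_{\Ad}=\beta_{\Sym^2}\beta_{\wedge^2}$ on $K^+\cap\cV$, and there
$$h_0(g)=\Phi(0,\pi_g)\,\beta_{\wedge^2}(0,g).$$
The space $(\wedge^2)^\phi$ is the complexified Lie algebra of $K^+$, and $K^+\cap\cV$ lies in the neutral component of $K^+$. Let $T^+$ be a maximal torus of $K^+$, with normalizer $N^+$ and centralizer $Z^+$ in $K^+$. The index $[N^+:T^+]$ is the product of $|\pi_0(K^+)|$ and the order of the Weyl group of the neutral component. So Weyl's integration formula and \eqref{beta} give
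\begin{equation}\label{final}
\int_{K^+}h_0(g)\,dg=\frac1{[N^+:T^+]}\int_{T^+\cap\cV}\Phi(0,\pi_t)\,\gamma^*(\pi_t,\wedge^2,\psi)\,dt .
\end{equation}

\medskip
\noindent\emph{The right side.} Let $g\in\cV$. The irreducible summands of $\phi_g$ are the $\rho\otimes z^{\deg}$, where $z$ is an eigenvalue of $g$ on the multiplicity space of $\rho$. As $\cV$ is small, two such summands are isomorphic only if $(\rho',z')=(\rho,z)$, and are dual only if $(\rho',z')=(\rho^\vee,z^{-1})$. A parameter is orthogonal exactly when it is self-dual and its symplectic summands have even multiplicity. Comparing eigenvalues with the description of $K^+$, we obtain the following.
\begin{itemize}
\item The parameter $\phi_g$ is orthogonal if and only if $\phi$ is orthogonal and $g$ is $K$-conjugate to an element of $T^+$.
\item Two elements of $T^+\cap\cV$ give the same representation if and only if they are conjugate under $N^+/Z^+$. This group acts faithfully on $T^+$.
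\item For almost all $t\in T^+\cap\cV$, the parameter $\phi_t$ is multiplicity-free, and $T^+\simeq(S^1)^p$ provides the chart of \S\ref{S orth} at $\pi_t$. Moreover $|S_{\pi_t}^+|=2^\ell=[Z^+:T^+]$, where $\ell$ is the number of orthogonal $\rho$ with $m_\rho$ odd.
\end{itemize}
If $\phi$ is not orthogonal, the first point shows that the right side of Proposition \ref{limit} vanishes. If $\phi$ is orthogonal, the three points show that near $\pi$ the measure $|S_{\pi_t}^+|^{-1}d^\orth\pi$ is the image of
$$\frac{dt}{[N^+:Z^+]\,[Z^+:T^+]}=\frac{dt}{[N^+:T^+]}.$$
The right side is then equal to \eqref{final}. \qed

\end{document}
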